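# No star in high dimensions: rerandomization with nearly as many covariates as units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rerandomization based on $p$-values (ReP) redraws a treatment allocation until the balance table shows no significant difference. With many covariates, acceptable allocations can be exponentially rare, and the normal approximations behind the existing theory say nothing about such events. We develop a design-based theory for $N$ units in equal arms that allows order $N/\log N$ covariates with arbitrary correlations. First, we add a small Gaussian jitter to the balance statistics. Under every symmetric convex criterion, however stringent, the difference in means then obeys a finite-sample Gaussian peakedness bound, has a limit law with the usual independent normal component, and admits the standard Wald interval. The order $N/\log N$ cannot be improved. Second, the ordinary no-star rule, with no jitter, has the same limit law whenever the recorded covariates contain Gaussian measurement error of any fixed positive size. Third, the jittered no-star design can be sampled in polynomial time. The proofs rest on an exact property of complete randomization: after jittering, its distribution is strongly log-concave in every dimension, with nearly the Gaussian curvature.

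## 1. Introduction

### 1.1. Rerandomization with long balance tables

Experimenters often redraw an allocation that looks unbalanced (Bruhn and McKenzie, 2009). Morgan and Rubin (2012) formalized this practice for the Mahalanobis distance, and Li, Ding and Rubin (2018) derived the resulting limit law. Zhao and Ding (2024) treated criteria based on the $p$-values in a balance table. They showed that ReP makes the difference in means more peaked, leaves the estimator of Lin (2013) asymptotically unchanged, and keeps the usual intervals valid.

These results hold the number $J$ of covariates fixed. Wang and Li (2022) allowed $J$ to grow under the Mahalanobis criterion, and obtained the precision of perfect balance when $J=o(\log N)$. The obstacle to going further is that a normal approximation error must be divided by the acceptance probability. A table of $J$ weakly correlated covariates has no star at level $\alpha$ with probability about $(1-\alpha)^J$. That argument therefore stops at $J=O(\log N)$, as does the practical use of rejection sampling.

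Finite-sample guarantees with many covariates are known for other designs. Harshaw et al. (2024) proved covariance and tail bounds for the Gram–Schmidt walk; see also Chatterjee, Dey and Goswami (2023) and Cytrynbaum (2026). Guo, Spielman and Zhang (2026) obtained subgaussian vector balancing and rapid mixing from an Ising model. Our design also reduces to an Ising model when the acceptance region shrinks to a point, and we claim no priority for that case. Lu, Zhang and Zhu (2026) developed Metropolis–Hastings samplers for rerandomization. We know of no earlier theory for general convex balance criteria with exponentially small acceptance probabilities.

### 1.2. Our contributions

First, we study rerandomization in which the balance statistics are jittered before they are checked. Theorem 1 gives finite-sample peakedness bounds that are uniform over all symmetric convex criteria. Theorem 2 gives the limit law and justifies Wald-type inference. Neither restricts the acceptance probability or the correlations among covariates. With comparable leverages they allow $J\le cN/\log N$, and the jitter can tend to zero if $J=o(N/\log N)$. Theorem 3 shows that this order is sharp, and Proposition 2 gives a sampler.

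Next, we remove the jitter. Theorem 4 shows that the ordinary rule based on $J$ two-sample $t$-tests behaves like the jittered rule if the covariates carry Gaussian measurement error. This takes the theory of the no-star rule from fixed $J$ to $J$ of order $N/\log N$.

Finally, Theorem 5 extends the variance bound to multi-armed experiments.

The main tool is Theorem S1 in the Supplementary Material. It shows that a jittered sum under complete randomization has a strongly log-concave density. The Gaussian correlation inequality then applies to the randomization distribution itself, with no approximation error to divide by.

Several ingredients of the proofs are borrowed.

- Duplicating the spins is a classical device (Lebowitz, 1974), used recently for covariance bounds by Paliy and Sohn (2026).
- Isolating a central Fourier region is common in discrepancy theory (Hoberg and Rothvoss, 2019). Our count of the other regions adapts the proof of the dual Sudakov inequality (Ledoux and Talagrand, 1991).
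- Theorem 4 uses the second moment method, as in Aubin, Perkins and Zdeborová (2019) and Bansal et al. (2022).
- Proposition 2 uses the local-to-global argument of Anari, Liu and Oveis Gharan (2020), in the form given by Chen and Eldan (2022).

### 1.3. Notation and definitions

Write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, $\circ$ for the entrywise product, and $\le$ for the positive semidefinite order on matrices. A set $K$ is *symmetric* if $K=-K$. For symmetric random vectors, $A\succeq B$ means that $A$ is *more peaked* than $B$: $\mathbb P(A\in K)\ge\mathbb P(B\in K)$ for every symmetric convex $K$.

The letters $c$ and $C$ denote positive constants that may change between appearances. They are universal, except in Theorems 3 and 4 and their proofs, where they may depend on the fixed noise level and test threshold.

## 2. Basic setting of the treatment-control experiment

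### 2.1. Estimators under complete randomization

Let $N\ge4$ be even. Unit $i$ has fixed potential outcomes $Y_i(1),Y_i(0)$ and effect $\tau_i=Y_i(1)-Y_i(0)$. The target is $\tau=N^{-1}\sum_i\tau_i$. Code treatment as $z_i=1$ and control as $z_i=-1$. Complete randomization draws $z$ uniformly from
$$\Omega_N=\Big\{z\in\{-1,1\}^N:\sum_i z_i=0\Big\}.$$

The covariates $x_i\in\mathbb R^J$ are centered and scaled so that $R=N^{-1}\sum_i x_ix_i^\top$ has unit diagonal. The matrix $R$ may be singular. Let $X$ have rows $x_i^\top$, let $H$ be the projection onto its column space, and let $h_i=H_{ii}$.

Let $\mu$ be the centered vector of the averages $\{Y_i(1)+Y_i(0)\}/2$. Write $\mu=X\gamma+e$ with $e=(I-H)\mu$. The difference in means $\hat\tau_{\rm n}$ satisfies
$$\sqrt N(\hat\tau_{\rm n}-\tau)=2N^{-1/2}\mu^\top z. \tag{1}$$
Let $\hat\tau_{\rm f}$ be the treatment coefficient in the additive regression of the outcome on treatment and covariates. Define
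$$v_{\rm n}=4|\mu|^2/N,\qquad v_{\rm l}=4|e|^2/N.$$
For fixed $J$, these are the asymptotic variances of $\hat\tau_{\rm n}$ and of Lin's estimator under complete randomization.

### 2.2. Convex balance criteria and jitter

The standardized differences in covariate means form the vector $T=N^{-1/2}X^\top z$. Most ReP schemes restrict $T$ to a convex set exactly, in every dimension.

**Proposition 1.** The following criteria have the form $T\in K$ with $K$ symmetric and convex: the marginal, joint and consensus rules based on pooled two-sample $t$-tests; the same three rules based on the linear regression of treatment on covariates; and the logistic likelihood ratio test. Here we assume that the tests are well defined.

Convexity alone does not protect the estimator. Take disjoint sets $B_0,B_1$ of about $N/4$ units each, with $|B_1|$ odd. Let a single covariate equal $1$ on $B_1$, $1/n$ on $B_0$, and zero elsewhere, where $n$ is an even integer near $N^{0.6}$. Requiring its signed total to lie in $[-1/2,1/2]$ forces $|\sum_{B_0}z_i|\ge n/2$, which is far larger than $\sqrt N$. A small amount of noise removes such arithmetic effects.

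**Definition 1.** Let $\sigma>0$, and let $K\subset\mathbb R^J$ be symmetric and convex with nonempty interior. *Jittered rerandomization* draws $z$ by complete randomization and an independent $g\sim\mathcal N(0,I_J)$, and repeats both draws until the event
$$\mathcal A=\{\tilde T\in K\},\qquad \tilde T=T+\sigma g,$$
occurs. The *jittered no-star rule* takes $K=[-a,a]^J$.

**Condition 1.** For a sufficiently small universal constant $c_0>0$,
$$\frac{\max_i|x_i|^2}{N\sigma^2}\le\delta\le\frac{c_0}{\log N}.$$

The average of $|x_i|^2$ is $J$. If $\max_i|x_i|^2\le BJ$, Condition 1 holds whenever
$$J\le c_0B^{-1}\sigma^2N/\log N.$$
For bounded $B$ and $J=o(N/\log N)$, we can therefore let $\sigma\to0$.

## 3. Jittered rerandomization

### 3.1. Finite-sample theory

**Theorem 1.** Assume Condition 1. The following hold for every $K$.

(i) Let $\Sigma=(1+C\delta)(R+\sigma^2I)$. Then $(\tilde T\mid\mathcal A)\succeq\mathcal N(0,\Sigma)$ and $\mathbb P(\mathcal A)\ge\mathbb P\{\mathcal N(0,\Sigma)\in K\}$.

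(ii) For $\theta\in\mathbb R^N$, let $s^2=|\theta|_\infty^2/\delta$, and let $\epsilon_0$ be an independent standard normal variable. Then
$$(\theta^\top z+s\epsilon_0\mid\mathcal A)\succeq\mathcal N\{0,(1+C\delta)(|\theta|^2+s^2)\}.$$
Moreover, with $v(\theta)=(1+C\delta)|\theta|^2+C|\theta|_\infty^2$,
$$\mathbb E\{(\theta^\top z)^2\mid\mathcal A\}\le v(\theta),\qquad \mathbb E\{\exp(\theta^\top z)\mid\mathcal A\}\le \exp\{v(\theta)/2\}.$$

(iii) $\mathbb E\{\exp(b^\top g)\mid\mathcal A\}\le \exp(|b|^2/2)$ for all $b\in\mathbb R^J$.

By symmetry, $\hat\tau_{\rm n}$ is exactly unbiased. By (1) and part (ii),
$$N\operatorname{var}(\hat\tau_{\rm n}\mid\mathcal A)\le(1+C\delta)v_{\rm n}+C|\mu|_\infty^2/N$$
for all potential outcomes. Thus no convex criterion can do appreciable harm, even if the covariates are irrelevant and the acceptance probability is minute.

Part (iii) shows that the jitter stays small after acceptance. Under the jittered no-star rule, $|T|_\infty\le a+\sigma\{2\log(2J/\eta)\}^{1/2}$ with probability at least $1-\eta$.

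### 3.2. Asymptotic theory and Wald-type inference

We now let $N\to\infty$, with $J$, $\sigma$ and $K$ depending on $N$.

**Condition 2.** $J=o(N)$; $\liminf v_{\rm l}>0$; and the averages of $Y_i(1)^4$, $Y_i(0)^4$ and $e_i^4$ are bounded.

Let $\hat{\rm se}^2=2(\hat S_1^2+\hat S_0^2)/N$, where $\hat S_q^2$ is the sample variance of the outcome in arm $q$.

**Theorem 2.** Assume Conditions 1 and 2. Under jittered rerandomization the following hold, possibly on an enlarged probability space.

(i) There is a standard normal $\epsilon$, independent of $(\mathcal L,\tilde T)$, such that
$$\sqrt N(\hat\tau_{\rm n}-\tau)=v_{\rm l}^{1/2}\epsilon+\mathcal L+o_{\mathbb P}(1).$$
The variable $\mathcal L$ satisfies
$$\mathcal L\succeq\mathcal N\{0,v_{\rm n}-v_{\rm l}+o(1)\},\qquad (\mathbb E\mathcal L^2)^{1/2}\le2\sup_{t\in K}\gamma^\top t+2\sigma|\gamma|+o(1).$$

(ii) If $J\sum_ih_i(\tau_i-\tau)^2=o(N)$, then $\sqrt N(\hat\tau_{\rm f}-\tau)=v_{\rm l}^{1/2}\epsilon+o_{\mathbb P}(1)$.

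(iii) For $\beta\in(0,1)$, the Wald interval $\hat\tau_{\rm n}\pm\Phi^{-1}(1-\beta/2)\hat{\rm se}$ has coverage at least $1-\beta-o(1)$.

The structure of the fixed-$J$ theory thus survives. The part of the outcome that the covariates do not explain contributes an independent normal term. The explained part becomes more peaked, up to a vanishing error.

Because $K$ may be arbitrarily small, $\hat\tau_{\rm n}$ attains the variance $v_{\rm l}$ under a tight criterion whenever $\sigma|\gamma|\to0$. The extra assumption in (ii) holds for constant effects, and for bounded effects when $J=o(\sqrt N)$.

### 3.3. Sharpness

**Theorem 3.** Fix $\sigma,a>0$. There is a sequence of populations with $J\le CN/\log N$, $\max_i|x_i|^2\le5J$, binary outcomes and no treatment effect for which the jittered no-star rule gives
$$\mathbb P\big(\sqrt N|\hat\tau_{\rm n}-\tau|\ge N^{0.1}/2\mid\mathcal A\big)\to1.$$
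In particular, the variance inflation is unbounded and the coverage of the Wald interval tends to zero.

### 3.4. Computation

The design gives $z$ probability proportional to $\omega(z)=\mathbb P(T+\sigma g\in K\mid z)$.

**Proposition 2.** Assume Condition 1. For a universal integer $\ell$, consider the Markov chain that selects $\min(\ell,N)$ units uniformly at random and redraws their assignments from the design, given all other assignments. Its spectral gap is at least $N^{-C}$.

A step needs at most $2^\ell$ evaluations of $\omega$. For the jittered no-star rule, $\omega$ is a product of $J$ normal probabilities. With $a$ fixed, $\log\{1/\omega(z)\}$ is bounded by a polynomial in $N$, $J$, $\sigma$ and $1/\sigma$. The chain therefore reaches any prescribed total variation accuracy in polynomial time from any start.

## 4. ReP without jitter

Suppose the experimenter records $x_{ij}+\sigma G_{ij}$, where the $G_{ij}$ are independent standard normal errors. The true covariates and the potential outcomes remain fixed and arbitrary. The experimenter runs the usual pooled $t$-test on each recorded covariate and accepts an allocation if all $J$ two-sided $p$-values are at least $\alpha$.

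Let $\mathbb P_G$ be the uniform distribution on the accepted allocations, defined arbitrarily if there are none. We compare it with the jittered no-star rule for the true covariates, with
$$a=b\sqrt{1+\sigma^2},\qquad b=t_{N-2,1-\alpha/2}\sqrt{N/(N-2)}.$$

**Theorem 4.** Fix $\sigma>0$ and $\alpha\in(0,1)$, and assume Condition 1. The fraction of accepted allocations is $\mathbb P(\mathcal A)\{1+o_{\mathbb P}(1)\}$, and
$$\sup_{B\subset\Omega_N}\mathbb E\,\big|\mathbb P_G(B)-\mathbb P(z\in B\mid\mathcal A)\big|\to0.$$
Suppose Condition 2 also holds. Then, given the recorded covariates, the distribution function of $\sqrt N(\hat\tau_{\rm n}-\tau)$ at each point is within $o_{\mathbb P}(1)$ of that of $v_{\rm l}^{1/2}\epsilon+\mathcal L$. The Wald interval has conditional coverage at least $1-\beta-o_{\mathbb P}(1)$.

Nothing in the procedure is modified, and the experimenter need not know $\sigma$. The conclusion is design-based: for most realizations of the errors, it holds over the randomization alone.

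## 5. Multi-armed experiments

Consider $Q$ arms of equal size, with indicator vectors $\mathcal I_q\in\{0,1\}^N$. Put $T_q=N^{-1/2}X^\top\mathcal I_q$. Accept a completely randomized allocation if $(T_q+\sigma g_q)_{q=1}^Q\in K$, where the $g_q$ are independent standard normal vectors. Assume that $K$ is convex, has nonempty interior, and is invariant under permutations of the arms. The marginal $F$-tests give such a set, since they bound $\sum_qT_{qj}^2$ for each $j$.

Let $\hat\tau$ estimate $\tau=\sum_q\lambda_q\bar Y(q)$ by the corresponding combination of arm means. Define $u_q=\lambda_q\{Y_i(q)-\bar Y(q)\}_{i=1}^N$ and $\theta_q=(Q/N)(u_q-Q^{-1}\sum_{q'}u_{q'})$.

**Theorem 5.** Under Condition 1, $\hat\tau$ is unbiased given acceptance, and
$$\operatorname{var}(\hat\tau\mid\mathcal A)\le(1+C\delta)\operatorname{var}(\hat\tau)+C\sum_q|\theta_q|_\infty^2,$$
where $\operatorname{var}(\hat\tau)$ is the variance under complete randomization.

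## 6. Discussion

Exponentially rare acceptance does not by itself invalidate inference after rerandomization. A little noise, whether added by design or present in the measurements, is enough to support the theory up to order $N/\log N$ covariates.

The results have limits. They assume equal arms, and the constants are not optimized for practice. Theorem 2 bounds $\mathcal L$ but does not identify its distribution. Theorem 4 covers marginal $t$-tests with Gaussian errors, and Theorem 3 establishes sharpness only for the jittered rule.

## References

Anari, N., Liu, K. and Oveis Gharan, S. (2020). Spectral independence in high-dimensional expanders and applications to the hardcore model. *FOCS*.

Aubin, B., Perkins, W. and Zdeborová, L. (2019). Storage capacity in symmetric binary perceptrons. *J. Phys. A* 52.

Bansal, N., Jiang, H., Meka, R., Singla, S. and Sinha, M. (2022). Smoothed analysis of the Komlós conjecture. arXiv:2204.11427.

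Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.

Bruhn, M. and McKenzie, D. (2009). In pursuit of balance. *Am. Econ. J. Appl. Econ.* 1.

Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. *Comm. Math. Phys.* 214.

Chatterjee, S., Dey, P. S. and Goswami, S. (2023). Central limit theorem for Gram–Schmidt random walk design. Preprint.

Chen, Y. and Eldan, R. (2022). Localization schemes. *FOCS*.

Cytrynbaum, M. (2026). The limits of experimental design: covariate balance beyond low dimension. arXiv:2608.18057.

Guo, H., Spielman, D. A. and Zhang, X. (2026). Subgaussian vector balancing by an Ising model. arXiv:2610.18639.

Harshaw, C., Sävje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram–Schmidt walk design. *J. Am. Stat. Assoc.* 119.

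Hoberg, R. and Rothvoss, T. (2019). A Fourier-analytic approach for the discrepancy of random set systems. *SODA*.

Lebowitz, J. L. (1974). GHS and other inequalities. *Comm. Math. Phys.* 35.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment–control experiments. *PNAS* 115.

Lin, W. (2013). Agnostic notes on regression adjustments to experimental data. *Ann. Appl. Stat.* 7.

Lu, J., Zhang, T. and Zhu, K. (2026). Fast rerandomization for balancing covariates in randomized experiments. arXiv:2602.07613.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. *Ann. Statist.* 40.

Paliy, V. and Sohn, Y. (2026). Rapid mixing within a phase for Ising models. arXiv:2610.23777.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* 48.

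Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. *Ann. Statist.* 50.

Zhao, A. and Ding, P. (2024). No star is good news: a unified look at rerandomization based on $p$-values from covariate balance tests. *J. Econometrics* 241, 105724.

# Supplementary Material

Section S1 states the log-concavity theorem and derives two lemmas from it. Section S2 proves the results of the main text. Section S3 proves the log-concavity theorem.

## S1. Lemmas

We use the following standard facts.

- **(F1)** If a density is the $\mathcal N(0,\Sigma)$ density times an even log-concave function, its law is more peaked than $\mathcal N(0,\Sigma)$. This follows by applying Royen's (2014) Gaussian correlation inequality to the level sets of that function.
- **(F2)** If nonnegative functions satisfy $f_0\{(p+p')/2\}^2\ge f_1(p)f_2(p')$ for all $p,p'$, then $(\int f_0)^2\ge\int f_1\int f_2$. This is the Prékopa–Leindler inequality. It implies that marginals of log-concave functions are log-concave.
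- **(F3)** Let $e^{-\psi}$ be a density with $\nabla^2\psi$ bounded, continuous and at least $A>0$. Its covariance lies between $(\mathbb E\nabla^2\psi)^{-1}$ and $A^{-1}$, by the Cramér–Rao and Brascamp–Lieb (1976) inequalities. In dimension one, the increasing map carrying $\mathcal N(0,1)$ to this law is $A^{-1/2}$-Lipschitz (Caffarelli, 2000).

Throughout this section, $N$ is even and $V$ is a matrix with columns $v_1,\dots,v_N\in\mathbb R^d$ satisfying
$$|v_i|^2\le\delta,\qquad\delta\log(N+2)\le c$$
for a small universal $c$. Let $z$ be uniform on $\Omega_N$, let $g\sim\mathcal N(0,I_d)$ be independent, and let $f$ be the density of $W=Vz+g$.

Given $W=w$, draw $z,z'$ independently from the conditional law of $z$. Put
$$D=\{i:z_i\ne z_i'\},\qquad S_D=\sum_{i\in D}(v_i-\bar v_D)(v_i-\bar v_D)^\top,$$
where $\bar v_D$ is the mean over $D$, and $S_\emptyset=0$. With $m_i=\mathbb E(z_i\mid W=w)$, we have $p_i:=\mathbb P(i\in D\mid W=w)=(1-m_i^2)/2$.

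**Theorem S1.** For every $d$ and every $w\in\mathbb R^d$,
$$(1-C\delta)(I+VV^\top)^{-1}\le-\nabla^2\log f(w)\le(1+C\delta)\,\mathbb E\{(I+2S_D)^{-1}\mid W=w\}.$$

We will often *append* a nonzero vector $\theta\in\mathbb R^N$. This means adding the row $\theta^\top/s$ to $V$, where $s=|\theta|_\infty/\sqrt\delta$. The resulting matrix $V^+$ has squared column norms at most $2\delta$. The enlarged vector is $W^+=(W,B/s)$, where $B=\theta^\top z+s\epsilon_0$. We append only a bounded number of times, so this changes only the constants.

**Lemma S1.** Let $\mathcal A=\{W\in K\}$, with $K$ symmetric and convex with nonempty interior.

(i) Both $W$ and $(W\mid\mathcal A)$ are more peaked than $\mathcal N\{0,(1+C\delta)(I+VV^\top)\}$.

(ii) Parts (ii) and (iii) of Theorem 1 hold.

(iii) $\operatorname{cov}(z\mid W=w)\le CI$ for every $w$.

*Proof.* The density $f$ is even. By Theorem S1, it is the stated normal density times an even log-concave function. So is $f1_K$, and (F1) gives (i).

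Append $\theta$ and apply (i) to $K\times\mathbb R$. The last coordinate gives the peakedness bound for $B$. That bound controls $\mathbb E(B^2\mid\mathcal A)$ and $\mathbb E(\cosh B\mid\mathcal A)$. Removing the independent term $s\epsilon_0$ and using $\delta s^2=|\theta|_\infty^2$ gives both moment bounds.

Next, $\mathbb E\{\exp(b^\top g)1_{\mathcal A}\}=\exp(|b|^2/2)\,\mathbb P(W+b\in K)$. The last probability is an even log-concave function of $b$, so it is largest at zero. This completes (ii).

For (iii), apply Theorem S1 to $V^+$ and use $(A^{-1})_{jj}\ge1/A_{jj}$ for positive definite $A$. The negative log density of $B$ given $W=w$ then has second derivative at least $(1-C\delta)/(s^2+|\theta|^2)$. By (F3),
$$\operatorname{var}(\theta^\top z\mid W=w)\le(1+C\delta)(s^2+|\theta|^2)-s^2\le C|\theta|^2.\qquad\square$$

**Lemma S2.** Suppose $|\theta|=1$, $V\theta=0$ and $\sum_i\theta_i=0$. Given $\mathcal A$, there is a standard normal $\epsilon$, independent of $W$, such that
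$$\mathbb E(\theta^\top z-\epsilon)^2\le C(\delta+|\theta|_\infty^2/\delta).$$

*Proof.* All expectations are conditional on $\mathcal A$. Append $\theta$, and define $D,m_i,p_i$ from $W^+$. Further conditioning on $\mathcal A$ does not change conditional laws given $W$ or $W^+$.

Let $\kappa$ be minus the second derivative of the log density of $B$ given $W$. Since $V\theta=0$, Theorem S1 gives $\kappa\ge1/v$, where $v=(1+C\delta)(1+s^2)$. Every Gaussian convolution satisfies $-\nabla^2\log f\le I$, so $\kappa\le s^{-2}\le N$. We show that $\mathbb E\kappa\le1+C\delta$.

*Step 1: the $m_i$ are small.* Let $\Delta=v_i^+-v_l^+$ and $g^+=W^+-V^+z$. Swapping the assignments of units $i$ and $l$ gives
$$m_i-m_l=2\,\mathbb E\big[1(z_i=-1,z_l=1)\{\exp(2\Delta^\top g^+-2|\Delta|^2)-1\}\mid W^+\big].$$
By Lemma S1(ii), $\Delta^\top g^+$ is subgaussian with variance proxy $8\delta$. The inequality $|e^x-1|\le|x|e^{|x|}$ and Cauchy–Schwarz give $\|m_i-m_l\|_{L^k}\le C\sqrt{k\delta}$ for $1\le k\le1/\delta$. Since $\sum_lm_l=0$, the same bound holds for $m_i$. Taking $k=2$, and then $k$ a small multiple of $1/\delta$, yields
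$$\mathbb Em_i^2\le C\delta,\qquad\mathbb P(\max_i|m_i|>1/2)\le C\delta/N. \tag{S1}$$

*Step 2: an upper bound on $\kappa$.* Condition on a value of $W^+$ with $\max_i|m_i|\le1/2$. Let $\Gamma=\operatorname{cov}(z\mid W^+)$, which is at most $CI$ by Lemma S1(iii). The indicator vector of $D$ is $(1-z\circ z')/2$. By the Schur product theorem,
$$\operatorname{cov}(z\circ z')=\Gamma\circ(\Gamma+2mm^\top)\le CI.$$
Hence the vector $\beta$ with $\beta_i=\theta_i1(i\in D)/p_i$ has mean $\theta$ and covariance at most $C\operatorname{diag}(\theta_i^2)$.

Let $\Pi_D$ project onto the vectors supported on $D$ with sum zero. Then $S_D=V^+\Pi_DV^{+\top}$. Put $y=V^+\theta=(0,\dots,0,1/s)^\top$. The ridge regression identity gives
$$y^\top(I+2S_D)^{-1}y=\min_\alpha\{|y-V^+\Pi_D\alpha|^2+|\alpha|^2/2\}.$$
Take $\alpha=\beta$, so that
$$y-V^+\Pi_D\beta=V^+(\theta-\beta)+\Big(\sum_i\beta_i\Big)\bar v_D^+.$$
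By the covariance bound and $\sum_i\theta_i=0$, this vector has mean square at most $C\delta$. Also $\mathbb E|\beta|^2/2=\sum_i\theta_i^2/(1-m_i^2)$. The upper bound in Theorem S1 therefore gives
$$\kappa\le(1+C\delta)\Big(1+C\delta+2\sum_i\theta_i^2m_i^2\Big).$$
Together with (S1) and $\kappa\le N$, this proves $\mathbb E\kappa\le1+C\delta$.

*Step 3: coupling.* By (F3) and Jensen's inequality, $\mathbb E\operatorname{var}(B\mid W)\ge1-C\delta$. Use the conditional quantile transform to write $B=\phi_W(\epsilon)$, with $\epsilon$ standard normal and independent of $W$. By (F3), $0\le\phi_W'\le\sqrt v$. The Gaussian Poincaré inequality and integration by parts give
$$1-C\delta\le\mathbb E\,\phi_W'(\epsilon)^2\le\sqrt v\,\mathbb E\,\phi_W'(\epsilon)=\sqrt v\,\mathbb E(B\epsilon).$$
Lemma S1(ii) gives $\mathbb EB^2\le v$. Hence $\mathbb E(B-\epsilon)^2\le C(\delta+s^2)$. Finally, $\mathbb E(B-\theta^\top z)^2=s^2$. $\square$

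## S2. Proofs of the main results

### S2.1. Proposition 1 and Theorems 1 and 2

*Proof of Proposition 1.* The squared pooled $t$-statistic is $(N-2)T_j^2/(N-T_j^2)$, so the marginal rule gives a box. Hotelling's statistic and the regression $F$-statistic increase with $T^\top R^{-1}T$, so they give ellipsoids.

The regression of $z$ on the covariates has slope $R^{-1}T/\sqrt N$ and residual sum of squares $N-T^\top R^{-1}T$. Each marginal test therefore requires $(R^{-1}T)_j^2\le k_j(N-T^\top R^{-1}T)$ for a constant $k_j>0$. This is again an ellipsoid. Consensus rules take intersections.

The maximized logistic log-likelihood is
$$\sup_{\beta_0,\beta}\Big[\sqrt N\beta^\top T/2-\sum_i\log\{2\cosh((\beta_0+\beta^\top x_i)/2)\}\Big],$$
which is an even convex function of $T$. $\square$

*Proof of Theorem 1.* Apply Lemma S1 with $v_i=x_i/(\sigma\sqrt N)$. Then $W=\tilde T/\sigma$ and $VV^\top=R/\sigma^2$. $\square$

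*Proof of Theorem 2.* We may take $\delta=c_0/\log N$. Let $\theta_1=2X\gamma/\sqrt N$ and $\theta_2=2e/\sqrt N$. By (1), $\sqrt N(\hat\tau_{\rm n}-\tau)=\theta_1^\top z+\theta_2^\top z$. Condition 2 gives $|\theta_k|_\infty^2/\delta=O(N^{-1/2}\log N)$ for $k=1,2$.

Append $\theta_1$, and let $\mathcal L$ be the resulting variable $B$. If $\theta_1=0$, put $\mathcal L=0$. Then $\mathcal L-\theta_1^\top z\to0$ in $L^2$. The vector $\theta_2$ sums to zero and is orthogonal to every row of the enlarged matrix. Lemma S2, applied to $\theta_2/|\theta_2|$, gives the decomposition in (i).

The peakedness bound follows from Theorem 1(ii) and $|\theta_1|^2=v_{\rm n}-v_{\rm l}$. The second bound follows from $\theta_1^\top z=2\gamma^\top\tilde T-2\sigma\gamma^\top g$ and Theorem 1(iii).

For (ii), let $\tilde\tau_i=\tau_i-\tau$. Partialling out the covariates gives
$$\hat\tau_{\rm f}-\tau=\frac{2e^\top z-z^\top H(z\circ\tilde\tau)}{N-z^\top Hz}.$$
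Theorem 1(ii) gives $\mathbb E(zz^\top\mid\mathcal A)\le CI$. Thus $|Hz|^2=O_{\mathbb P}(J)$ and $|H(z\circ\tilde\tau)|^2=O_{\mathbb P}(\sum_ih_i\tilde\tau_i^2)$. Cauchy–Schwarz and (i) give the claim.

For (iii), the same covariance bound shows that the first two sample moments in each arm are consistent. Hence $N\hat{\rm se}^2=2(S_1^2+S_0^2)+o_{\mathbb P}(1)$, where $S_q^2$ is the population variance of $Y_i(q)$. Since $2(S_1^2+S_0^2)\ge v_{\rm n}$, the claim follows from Theorem 1(ii) with $\theta=2\mu/\sqrt N$. $\square$

### S2.2. Theorem 3

Let $L=\lfloor\sqrt N\rfloor$. Choose disjoint blocks $B_1,\dots,B_L$ of a common odd size $m\sim\sqrt N/4$, and a further block $B_0$ of even size about $N/4$. About $N/2$ units remain. Let $n$ be an even integer nearest to $N^{0.6}$, and let $S_l=\sum_{B_l}z_i$.

Define covariate $l$ by centering and scaling $1_{B_l}+1_{B_0}/n$. On $\Omega_N$, its balance statistic is $(S_l+S_0/n)/\sqrt\nu$, where $\nu\sim m$.

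The function $w(t)=\mathbb P(|t+\sigma g_1|\le a)$ decreases in $|t|$. It satisfies $\log\{w(t)/w(0)\}=-\kappa t^2/2+O(t^4)$ for some $\kappa>0$. Include each covariate $r=\lceil50\nu/(\kappa\log N)\rceil$ times. Then $J=rL=O(N/\log N)$ and $\max_i|x_i|^2\le\{4+o(1)\}J$. Put $\lambda=\kappa r/\nu\sim50/\log N$.

Let the signs be independent and uniform for now, and define
$$F(s)=\mathbb E\big[\{w((S_1+s)/\sqrt\nu)/w(0)\}^r\big],\qquad|s|\le1.$$
For odd $|k|\le\log^2N$, the contribution of $S_1=k$ is
$$\mathbb P(S_1=1)\exp\{-\lambda(k+s)^2/2\}\{1+O(N^{-1/3})\}.$$
The other values contribute at most $\exp(-c\log^3N)$. Poisson summation over the odd integers gives
$$F(s)=A_N\{1-2q\cos(\pi s)+O(N^{-1/3})\},\qquad q=e^{-\pi^2/(2\lambda)}=N^{-\pi^2/100+o(1)},$$
with $A_N$ free of $s$. For large $N$, we have $q\ge N^{-0.1}$ and $F(s)\le(1-q)F(1)$ whenever $|s|\le1/2$.

The design weights these independent signs by $\prod_l\{w((S_l+S_0/n)/\sqrt\nu)/w(0)\}^r$ and restricts them to $\Omega_N$. Dropping the restriction shows that $\{|S_0|\le n/2\}$ has weight at most $(1-q)^LF(1)^L$.

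For a lower bound on the total weight, require $S_0=n$ and $|S_l|\le\log^2N$ for all $l\ge1$. The second requirement retains at least half of the weight $F(1)^L$. The remaining units must then cancel a total of at most $2n$ in absolute value, and that total has the right parity. This cancellation and $\{S_0=n\}$ each have probability at least $\exp(-CN^{0.2})$. Therefore
$$\mathbb P(|S_0|\le n/2\mid\mathcal A)\le\exp(-cN^{0.4}+CN^{0.2})\to0.$$
Take $Y_i(1)=Y_i(0)=1(i\in B_0)$. Then $\hat\tau_{\rm n}=2S_0/N$, while $\sqrt N\hat{\rm se}$ is bounded. $\square$

### S2.3. Proposition 2

Fix the assignments of any set of units. Draw two independent copies $(z,W)$ and $(z',W')$ from the resulting conditional design. Put $\xi=(z-z')/2$ and $\Delta=(W-W')/\sqrt2$.

Condition on $(z+z')/2$ and $\bar W=(W+W')/2$. Then $\xi$ is a balanced signing of the set $D$ where $z$ and $z'$ differ. The density of $(\xi,\Delta)$ is proportional to
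$$\exp(-|\Delta-\sqrt2V\xi|^2/2)\,1(\bar W\pm\Delta/\sqrt2\in K/\sigma).$$
This is jittered rerandomization on $D$, with a symmetric convex region for $\Delta$. Lemma S1(ii) gives
$$\operatorname{var}(\theta^\top z)=2\mathbb E(\theta^\top\xi)^2\le2C\sum_i\theta_i^2\mathbb P(i\in D)=C\sum_i\theta_i^2\operatorname{var}(z_i).$$
The correlation matrix of the nonconstant coordinates thus has norm at most $C$. Consequently, for every function $F$,
$$\sum_i\operatorname{var}\{\mathbb E(F\mid z_i)\}=\sum_i\frac{\operatorname{cov}(F,z_i)^2}{\operatorname{var}(z_i)}\le C\operatorname{var}F.$$

Revealing a uniformly chosen one of $n$ unrevealed assignments therefore retains, on average, at least a fraction $1-C/n$ of the variance. Continue until $\ell=\lceil2C\rceil$ assignments remain. The expected remaining variance is the Dirichlet form of the chain. It is at least
$$\prod_{n=\ell+1}^N(1-C/n)\operatorname{var}F\ge N^{-2C}\operatorname{var}F.\qquad\square$$

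### S2.4. Theorem 4

Condition 1 implies $J\le\delta\sigma^2N=o(N)$. Let $p=\mathbb P(\mathcal A)$. Theorem 1(i) and Šidák's inequality give $p\ge e^{-CJ}$. For $B\subset\Omega_N$, define
$$L_B=\frac{\#\{z\in B:z\text{ is accepted}\}}{p\,|\Omega_N|},\qquad\pi(B)=\mathbb P(z\in B\mid\mathcal A).$$
We bound the first two moments of $L_B$. The errors are independent across covariates, so we first fix one covariate and drop its index. Let $A\in\mathbb R^N$ be its recorded values divided by $\sqrt N$.

*Step 1: one allocation.* Fix $z$. The variable $\tilde T=A^\top z$ has law $\mathcal N(T,\sigma^2)$. It is independent of the length $r_z$ of the projection of $A$ onto $\{1,z\}^\perp$. The test is passed exactly when $|\tilde T|\le br_z$.

We have $\mathbb Er_z^2=1+\sigma^2-(T^2+2\sigma^2)/N$ and $T^2\le N$. Also $r_z$ is a $\sigma/\sqrt N$-Lipschitz function of the errors, so $\operatorname{var}(r_z)\le\sigma^2/N$. It follows that
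$$|\mathbb E(br_z-a)|+\mathbb E(br_z-a)^2\le C(1+T^2)/N.$$

Let $P_1(u)=\mathbb P(|\tilde T|\le u)=u\int_{-1}^1\varphi(uy)\,dy$, where $\varphi$ is the density of $\tilde T$. Differentiation gives
$$|P_1^{(k)}(u)|\le C(1+|T|)^kP_1(a)\qquad\text{for }k=1,2\text{ and }|u-a|\le\frac a{2+2|T|}.$$
For a large enough $C$, therefore,
$$P_1(u)\ge P_1(a)+P_1'(a)(u-a)-C(1+T^2)P_1(a)(u-a)^2$$
for all $u\ge0$, because the right side is negative outside that range. The test is thus passed with probability at least $P_1(a)\{1-C(1+T^4)/N\}$.

Multiply over covariates and use $\prod_j(1-y_j)_+\ge1-\sum_jy_j$ for $y_j\ge0$. Theorem 1(ii) bounds $\mathbb E(T_j^4\mid\mathcal A)$, so
$$\mathbb EL_B\ge\pi(B)-CJ/N. \tag{S2}$$

*Step 2: two allocations.* Fix $z,z'$ with overlap $\rho=z^\top z'/N$ satisfying $|\rho|\le\rho_0$. Here $\rho_0\le1/2$ is a small universal constant. The pair $(\tilde T,\tilde T')$ is normal with means $(T,T')$, variances $\sigma^2$ and correlation $\rho$. It is independent of the length $r$ of the projection of $A$ onto $\{1,z,z'\}^\perp$.

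Put $M=\max(|\tilde T|,|\tilde T'|)$. Then
$$r_z^2=r^2+\frac{(\tilde T'-\rho\tilde T)^2}{N(1-\rho^2)}\le r^2+\frac{3M^2}N,$$
and likewise for $r_{z'}$. If both allocations pass the test, then $M\le b(1+C/N)r$.

The function $P_2(u)=\mathbb P(M\le u)$ is log-concave by (F2). Rescaling its integral as in Step 1 shows that $\Lambda=(\log P_2)'(a)$ lies in $[0,C(1+|T|+|T'|)]$. Since $\mathbb Er\le\sqrt{1+\sigma^2}$, Gaussian concentration gives
$$\mathbb P(\text{both pass})\le P_2(a)\,\mathbb E\exp[\Lambda\{b(1+C/N)r-a\}]\le P_2(a)\exp\{C(1+T^2+T'^2)/N\}.$$

*Step 3: the second moment.* Restore all $J$ covariates. Relative to two independent standard normal vectors, the density of a $\rho$-correlated pair is
$$(1-\rho^2)^{-J/2}\exp\Big\{\frac{2\rho g^\top g'-\rho^2(|g|^2+|g'|^2)}{2(1-\rho^2)}\Big\}\le\exp(J\rho^2+2|\rho||g^\top g'|).$$
Under complete randomization, $\mathbb P(|\rho|>\rho_0)\le2e^{-cN}$ by Hoeffding's inequality. Hence
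$$\mathbb EL_B^2\le\mathbb E\big[1(z,z'\in B,\ |\rho|\le\rho_0)e^\Xi\big]+2e^{-cN}p^{-2}, \tag{S3}$$
where $(z,g)$ and $(z',g')$ are independent draws given $\mathcal A$, and
$$\Xi=J\rho^2+2|\rho||g^\top g'|+C(J+|T|^2+|T'|^2)/N.$$
The last term of (S3) tends to zero.

By Theorem 1(ii), $\sqrt N\rho$ and every $T_j$ are subgaussian with bounded variance proxies. Put $Y=g^\top g'$. For an independent standard normal vector $g_0$ and $|t|<1$, two uses of Theorem 1(iii) give
$$\mathbb Ee^{tY}\le\mathbb Ee^{t^2|g'|^2/2}=\mathbb Ee^{tg_0^\top g'}\le(1-t^2)^{-J/2}.$$
Thus $\min(Y^2/J,|Y|)$ has a uniformly exponential tail, and $\Xi\to0$ in probability. On $|\rho|\le\rho_0$, considering $|Y|\le J$ and $|Y|>J$ separately gives
$$2|\rho||Y|\le\sqrt{J/N}\,N\rho^2+(\sqrt{J/N}+2\rho_0)\min(Y^2/J,|Y|).$$
By Jensen's inequality, $\exp(C|T|^2/N)\le J^{-1}\sum_j\exp(CJT_j^2/N)$. Hölder's inequality now shows that $1(|\rho|\le\rho_0)e^\Xi$ is bounded in $L^2$ when $\rho_0$ is small. Therefore (S3) gives $\mathbb EL_B^2\le\pi(B)^2+o(1)$, uniformly in $B$.

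Together with (S2), this yields $\sup_B\mathbb E\{L_B-\pi(B)\}^2\to0$. Taking $B=\Omega_N$ gives the claim about the accepted fraction. The comparison of designs follows from
$$|\mathbb P_G(B)-\pi(B)|\le|L_B-\pi(B)|+|L_{\Omega_N}-1|.$$
The remaining claims concern subsets of $\Omega_N$ that do not depend on $G$, so they follow from Theorem 2. $\square$

### S2.5. Theorem 5

We have $\hat\tau-\tau=\sum_q\theta_q^\top\mathcal I_q$, with $\sum_q\theta_q=0$ and each $\theta_q$ centered. The arms are exchangeable given $\mathcal A$, which proves unbiasedness. Exchangeability also shows that $\mathbb E(\mathcal I_q\mathcal I_{q'}^\top\mid\mathcal A)$ depends only on whether $q=q'$. Expanding the square gives
$$\operatorname{var}(\hat\tau\mid\mathcal A)=\tfrac12\sum_q\mathbb E\big[\{\theta_q^\top(\mathcal I_1-\mathcal I_2)\}^2\mid\mathcal A\big].$$

Condition on $g_1+g_2$ and on the assignments and jitters of the other arms. What remains is a jittered treatment-control experiment on the union of arms 1 and 2, with $v_i=x_i/(\sigma\sqrt{2N})$. Its region is convex, and it is symmetric because $K$ is invariant under swapping these arms.

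Each unit belongs to that union with probability $2/Q$. Lemma S1(ii) therefore bounds the display by
$$(1+C\delta)Q^{-1}\sum_q|\theta_q|^2+C\sum_q|\theta_q|_\infty^2.$$
Under complete randomization the variance is $N(N-1)^{-1}Q^{-1}\sum_q|\theta_q|^2$, which gives the result. $\square$

## S3. Proof of Theorem S1

We first treat a symmetric problem, and then reduce the general case to it.

### S3.1. The symmetric case

**Lemma S3.** Let $n$ be even and $\delta\log(n+2)\le c$. Let $U$ have columns $u_1,\dots,u_n\in\mathbb R^d$ with $\sum_iu_i=0$ and $|u_i|^2\le\delta$. Draw $\xi\in\Omega_n$ with probability proportional to $\exp(-|U\xi|^2/2)$. Put $S=UU^\top$ and $M=I-\mathbb E(U\xi\xi^\top U^\top)$. Then
$$(1-C\delta)(I+S)^{-1}\le M\le(1+C\delta)(I+S)^{-1}.$$

*Proof.* Matrix errors are measured in operator norm. The case $n=0$ is trivial.

*Step 1: small $n$.* Suppose $n\le\delta^{-1/2}$. For uniform $\xi$, the second moment of $U\xi$ is $nS/(n-1)=S+O(\delta)$. A uniform $\xi$ can be generated by a random pairing followed by independent sign flips, so $\mathbb E|U\xi|^4\le12n^2\delta^2\le12\delta$.

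The weight lies between $1-|U\xi|^2/2$ and $1$. It therefore changes the second moment by $O(\delta)$, and $M=I-S+O(\delta)$. Since $\|S\|\le\sqrt\delta$, this proves the claim.

From now on $n>\delta^{-1/2}$. Put $\zeta=\delta/n$. For any fixed $c'>0$, taking $c$ small enough ensures
$$n(e^{-c'/\delta}+e^{-c'n})\le C\zeta^{10}. \tag{S4}$$

*Step 2: Fourier representation.* For $p=(t,\phi)\in\mathbb R^d\times\mathbb R$, define
$$y_i=\phi+u_i^\top t,\qquad\varrho(p)=e^{-|t|^2/2}\prod_{i=1}^n\cos y_i.$$
Expand the cosines into exponentials. Because $n$ is even, integrating $\phi$ over an interval of length $\pi$ retains exactly the balanced signings. Hence $\sum_{\xi\in\Omega_n}e^{-|U\xi-w|^2/2}$ is a constant multiple of $\int\varrho\,e^{-\mathrm iw^\top t}$. Differentiating twice at $w=0$ gives
$$M=\int tt^\top\varrho\Big/\int\varrho. \tag{S5}$$
By periodicity, we may integrate over $\{|y_1|<\pi/2\}$. Up to a null set, this domain is the union of the convex cells
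$$E_k=\{p:|y_i-\pi k_i|<\pi/2\text{ for all }i\},\qquad k\in\mathbb Z^n,\ k_1=0.$$
Put $\varrho_k=|\varrho|1_{E_k}$ and $Z_0=\int\varrho_0$. We discard empty cells.

*Step 3: bounding one cell.* If $p\in E_k$ and $p'\in E_{-k}$, then $(p+p')/2\in E_0$ and $(p-p')/2\in E_k$. The parallelogram law and the inequality $\cos(\alpha+\beta)\cos(\alpha-\beta)\le\cos^2\alpha\cos^2\beta$ give
$$\varrho_k(p)\varrho_{-k}(p')\le\varrho_0\{(p+p')/2\}^2\varrho_k\{(p-p')/2\}^2.$$
For a unit vector $w$, apply (F2) to $e^{w^\top t}\varrho_k$ and $e^{-w^\top t}\varrho_{-k}$. These two functions have the same integral, so
$$\int e^{w^\top t}\varrho_k\le Z_0\max_pe^{|t|}\varrho_k(p). \tag{S6}$$
Let $p_k=(t_k,\phi_k)\in E_k$ attain this maximum, and put $a_k=\prod_i|\cos y_i(p_k)|$.

*Step 4: summing over cells.* We claim that
$$\sum_ke^{-|t_k|^2/4}\sqrt{a_k}\le32\pi. \tag{S7}$$
Draw $t\sim\mathcal N(0,2I)$ and, independently, $y_1$ uniform on $[-\pi,\pi]$. These determine $y_i=y_1+(u_i-u_1)^\top t$. Let $\mathcal F_k$ be the event
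$$|y_1-y_1(p_k)|\le1/16,\qquad\max_i|(u_i-u_1)^\top(t-t_k)|\le1/16.$$
A union bound gives $\mathbb P\{\max_i|(u_i-u_1)^\top t|\le1/16\}\ge1/2$. Shifting a symmetric set by $t_k$ multiplies its $\mathcal N(0,2I)$ measure by at least $e^{-|t_k|^2/4}$. Thus $\mathbb P(\mathcal F_k)\ge e^{-|t_k|^2/4}/(32\pi)$.

On $\mathcal F_k$, we have $|y_i-y_i(p_k)|\le1/8$ for every $i$. Consequently
$$\sum_k1_{\mathcal F_k}\sqrt{a_k}\le\prod_{i=1}^n\sum_{l\in\mathbb Z}\sup\big\{|\cos y|^{1/2}:|y-y_i|\le1/8,\ |y-\pi l|<\pi/2\big\},$$
where an empty supremum is zero. Each inner sum is at most one. Indeed, either it has a single nonzero term, or it has two and the interval $[y_i-1/8,y_i+1/8]$ contains a zero of the cosine. In the second case each term is at most $1/2$. Taking expectations proves (S7).

Now let $k\ne0$. If $|t_k|\le1/(32\sqrt\delta)$, all the $y_i(p_k)$ lie in one interval of length $1/8$. The $k_i$ are not all equal, so this interval contains a zero of the cosine, and $a_k\le8^{-n}$. Whether or not $t_k$ satisfies this bound, (S4) gives
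$$e^{|t_k|-|t_k|^2/4}\sqrt{a_k}\le C\zeta^{10}.$$
Combine this with (S6), (S7) and $1+x^2\le e^x+e^{-x}$. For every unit vector $w$,
$$\sum_{k\ne0}\int\{1+(w^\top t)^2\}\varrho_k\le C\zeta^{10}Z_0. \tag{S8}$$

*Step 5: the central cell.* Let $\nu_0$ have density $\varrho_0/Z_0$. Let $\psi$ be the even function with $\psi(0)=0$ and $\psi''(y)=\sec^2\min(|y|,1)$. Then $\psi=-\log\cos$ on $[-1,1]$, and $1\le\psi''(y)\le1+Cy^2$. Let $\nu_1$ have density proportional to $\exp\{-|t|^2/2-\sum_i\psi(y_i)\}$.

Since $\sum_iu_i=0$, both negative log densities have Hessian at least $\operatorname{diag}(I+S,n)$. By (F1), under either law,
$$y_i\succeq\mathcal N(0,\delta+1/n),\qquad w^\top t\succeq\mathcal N(0,1)\quad\text{for unit }w.$$
The two laws agree after conditioning on $\max_i|y_i|\le1$. By (S4), this event fails with probability $O(\zeta^{10})$ under either law. Cauchy–Schwarz shows that their second moments of $t$ differ by $O(\zeta^5)$. With (S5) and (S8), we obtain
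$$M=\mathbb E_{\nu_1}(tt^\top)+O(\zeta^5).$$

Under $\nu_1$, the expected Hessian is at most $\operatorname{diag}(I+\kappa S,\kappa n)$, where $\kappa=1+C(\delta+1/n)$. By (F3),
$$(I+\kappa S)^{-1}\le\mathbb E_{\nu_1}(tt^\top)\le(I+S)^{-1}.$$
Since $S/n\le\delta I$, we have $I+\kappa S\le(1+C\delta)(I+S)$. Since $\|I+S\|\le2n$, the error $O(\zeta^5)$ lies between $\pm C\delta(I+S)^{-1}$. This completes the proof. $\square$

### S3.2. The general case

Differentiating the Gaussian mixture $f$ gives
$$-\nabla^2\log f(w)=I-\operatorname{cov}(Vz\mid W=w).$$
For the two conditional copies $z,z'$, put $\bar z=(z+z')/2$ and $\xi=(z-z')/2$. Then
$$|w-Vz|^2+|w-Vz'|^2=2|w-V\bar z|^2+2|V\xi|^2.$$
The vector $\bar z$ determines $D$. Given $\bar z$, the vector $\xi$ is a balanced signing of $D$ with probability proportional to $\exp(-|V\xi|^2)$. This law does not involve $w$. It is the law in Lemma S3, with $u_i=\sqrt2(v_i-\bar v_D)$, $|u_i|^2\le8\delta$ and $S=2S_D$.

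Let $M_D$ be the corresponding matrix $M$. Because $\operatorname{cov}(z\mid W=w)=2\mathbb E(\xi\xi^\top\mid W=w)$,
$$-\nabla^2\log f(w)=\mathbb E(M_D\mid W=w).$$
The upper bound in Theorem S1 now follows from Lemma S3.

For the lower bound, $p_i\le1/2$ gives
$$\mathbb E(2S_D\mid W=w)\le2\sum_ip_iv_iv_i^\top\le VV^\top.$$
Matrix inversion is operator convex and decreasing. Hence
$$-\nabla^2\log f(w)\ge(1-C\delta)\,\mathbb E\{(I+2S_D)^{-1}\mid W=w\}\ge(1-C\delta)(I+VV^\top)^{-1}.\qquad\square$$
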